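\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tie}{\mathrm{Tie}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Directed connectivity and shortest paths in semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A path in $\R^k$ is monotone if none of its coordinates ever decreases. Let $S\subset\R^k$ be a locally closed semi-algebraic set defined by $s$ polynomials of degree at most $d$. We prove that two points joined in $S$ by a continuous monotone path are joined by a semi-algebraic one of degree $(sd)^{O(k^5)}$, whatever the coefficients. It follows that monotone reachability is a semi-algebraic relation and is decidable in exponential space. We also show that it is NEXP-hard. This gives an exact algorithm for motion planning among moving semi-algebraic obstacles, with any number of degrees of freedom and a speed limit on each. As an application, the inner distance of a semi-algebraic set with respect to a polyhedral norm is semi-algebraic, and in closed sets it is attained by paths of singly exponential degree. No other norm has this property. The qualitative statements hold in every o-minimal expansion of the real field, so Hardt's question on the subanalyticity of inner distances has a positive answer for polyhedral norms.
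\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\R^k$ be described by a quantifier-free formula in $s$ polynomials of degree at most $d$, where $k,d\ge2$. Given $p,q\in S$, we want to decide whether $S$ contains a path from $p$ to $q$ along which no coordinate decreases, and to describe the set of all such pairs. This is what the piano movers' problem becomes when the obstacles move and the robot has speed limits. Indeed, a trajectory $x(t)$ satisfies $|\dot x_i|\le1$ for all $i$ exactly when all the functions $t\pm x_i$ are non-decreasing along it.

Without the monotonicity constraint the problem has a long history. Schwartz and Sharir \cite{SS} solved it in doubly exponential time, and Canny \cite{Canny} in singly exponential time. The exponent of $d$ was lowered to $O(k^2)$ in \cite{BPR99} and, for algebraic sets, to $O(k^{3/2})$ in \cite{BRSS}. Basu and Roy \cite{BR} then reached the complexity $(k^{\log k}d)^{O(k\log^2k)}$ for algebraic sets; see also \cite{SaS} for the smooth bounded case.

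These singly exponential algorithms send every path through a \emph{roadmap}, a curve that is essentially independent of the endpoints. The detour destroys any constraint on direction and any optimality of length. Basu and Roy point out one consequence. Two points of a connected component of a hypersurface of degree $d$, if the component lies in the unit ball, are joined by a path of length $(O(d))^{k-1}$ \cite{DK}, but no bound was known on the complexity of such a path. Their own paths have bounded complexity at the price of a larger length.

Much less is known in the directed case. Reif and Sharir \cite{RS} proved that planning with a speed bound among moving obstacles is PSPACE-hard, and gave algorithms for translating convex polyhedra. Further lower bounds and low-dimensional algorithms appear in \cite{CR,SM}. For a polyhedral cone of allowed directions and closed polyhedral obstacles, decidability is proved in \cite{KKSTT} using convex cells. For curved sets in arbitrary dimension we know of no earlier decision procedure, and of no proof that reachable sets are semi-algebraic.

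For $x,y\in\R^k$ we write $x\le y$ (resp.\ $x<y$) if $x_i\le y_i$ (resp.\ $x_i<y_i$) for \emph{all} $i$. We put $\sigma(x)=x_1+\dots+x_k$.

\begin{definition}
A continuous path $\gamma$ is \emph{monotone} if $\gamma(t)\le\gamma(t')$ whenever $t\le t'$. It has \emph{degree at most $\Delta$} if for each $j$ there is a non-zero $F_j\in\R[T,X]$ of degree at most $\Delta$ such that $F_j(\sigma(x),x_j)=0$ at every point $x$ of the path.

We write $p\leadsto q$ in $S$ if $S$ contains a monotone path from $p$ to $q$, and $p\leadsto_\Delta q$ if it contains one of degree at most $\Delta$.
\end{definition}

A monotone path of degree at most $\Delta$ is semi-algebraic and consists of $(k\Delta)^{O(1)}$ curve segments (Lemma \ref{lem:encode}). Our main results are the next two theorems. Recall that open sets and closed sets are locally closed.

\begin{theorem}\label{thm:main}
Let $S$ be locally closed. If $p\leadsto q$ in $S$, then $p\leadsto_\Delta q$ in $S$ with
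\[
\Delta=(2^{k^2}sd)^{O(k^3)}\le(sd)^{O(k^5)} .
\]
\end{theorem}

\begin{theorem}\label{thm:alg}
For locally closed $S$, the set
$\mathrm{Reach}(S)=\{(p,q)\mid p\leadsto q\text{ in }S\}$ is semi-algebraic. Moreover:
\begin{enumerate}
\item A quantifier-free description of $\mathrm{Reach}(S)$ can be computed with $2^{(sd)^{O(k^5)}}$ arithmetic operations and comparisons.
\item For rational input $(S,p,q)$ of bit length $L$, one can decide whether $p\leadsto q$ in space $L^{O(1)}(sd)^{O(k^5)}$.
\item This decision problem is $\mathrm{NEXP}$-hard, even for compact semi-linear $S$.
\item There are compact sets $S$, with $s=O(k)$ and $d=O(1)$, such that every quantifier-free description of $\mathrm{Reach}(S)$ contains a polynomial of degree $2^{2^{\Omega(k)}}$.
\end{enumerate}
\end{theorem}

By (3), directed connectivity provably has no polynomial time algorithm. By (4), the double exponential in (1) cannot be avoided. The upper bounds rest on the following more technical statement, which needs no hypothesis on $S$.

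\begin{theorem}\label{thm:shortcut}
There are $M,\Delta\le(2^{k^2}sd)^{O(k^3)}$ such that, among any $M$ points $z_1\le\dots\le z_M$ of $S$, two satisfy $z_i\leadsto_\Delta z_j$ in $S$ with $i<j$.
\end{theorem}

We now turn to speed limits and lengths. Let $\nu$ be a norm on $\R^k$. A \emph{$\nu$-trajectory} is the graph in $\R\times\R^k$ of a map $x(t)$, defined on a compact interval, with $\nu(x(t')-x(t))\le|t'-t|$. The \emph{inner distance} $d^\nu_S(p,q)$ is the infimum of the $\nu$-lengths of the paths from $p$ to $q$ in $S$. The norm is \emph{polyhedral} if it is the maximum of finitely many linear forms.

\begin{theorem}\label{thm:geodesic}
Let $\nu=\max(\ell_1,\dots,\ell_m)$ be a polyhedral norm on $\R^k$.
\begin{enumerate}
\item For a locally closed semi-algebraic $S\subset\R\times\R^k$, the pairs of points joined by a $\nu$-trajectory in $S$ form a semi-algebraic set. For rational input, membership is decidable in space $L^{O(1)}(sd)^{m^{O(1)}}$.
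\item For a closed connected semi-algebraic $S\subset\R^k$, the function $d_S^\nu$ is semi-algebraic and can be computed. Any two points are joined by a $\nu$-shortest path that is semi-algebraic and lies on an algebraic curve of degree $(sd)^{m^{O(1)}}$.
\end{enumerate}
Conversely, if a norm $\nu$ is not polyhedral, then $d_S^\nu$ fails to be semi-algebraic for some compact connected semi-algebraic $S$.
\end{theorem}

For the maximum norm, $m=2k$, and a shortest path is within a factor $\sqrt k$ of the Euclidean optimum. Hence the length bound $(O(d))^{k-1}$ of \cite{DK} is attained by paths of singly exponential complexity.

A separate and much softer argument, which gives no comparable bounds, extends the qualitative statements.

\begin{theorem}\label{thm:definable}
Let $S\subset\R^k$ be definable in an o-minimal expansion of the real field, and let $m\le k$. The pairs joined in $S$ by a continuous path along which $x_1,\dots,x_m$ are non-decreasing form a definable set, and each such pair is joined by a definable path of the same kind. If $S$ is connected and $\nu$ is polyhedral, then $d^\nu_S$ is definable.
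\end{theorem}

Hardt \cite{Hardt} asked whether the Euclidean inner distance of a subanalytic set is subanalytic. Kurdyka and Orro \cite{KO} proved this up to a factor $1+\eps$, and a counterexample to the exact statement was recently given in \cite{HC}. By Theorem \ref{thm:definable}, the exact statement holds for compact subanalytic sets and every polyhedral norm.

Our results have three limitations. They do not improve the exponent for undirected roadmaps. They leave a gap between NEXP and EXPSPACE. And they handle a Euclidean speed bound only up to an arbitrary factor $1+\eps$, by approximating the norm.

Theorem \ref{thm:shortcut} is immediate for a union of few convex sets, since two of the points lie in the same one. A curved set has no such decomposition. One can try to advance along curves on which most coordinates are fixed, but in a thin slanted strip the number of steps then depends on the coefficients. We use the following ideas instead.

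\begin{enumerate}
\item We reduce to a compact manifold $Y$ and remove the hypersurface $Z$ on which some Jacobian minor vanishes. Off $Z$, monotone reachability is stable under every perturbation of the endpoints that keeps them ordered.
\item We provisionally allow \emph{undirected} travel inside $Z$. The resulting reachable sets can have boundary only over critical values of $Z$ and of its intersections with the faces of a box, and these do not depend on the starting point.
\item An increasing sequence meets these critical values a singly exponential number of times. Every long enough chain therefore contains two points that are joined in the provisional sense.
\item We repeat this in many successive boxes. By induction on the dimension, an undirected step inside $Z$ can be traded for a monotone path to the corresponding point of a \emph{later} box. The cost is linear in the inductive bound, which keeps the result singly exponential.
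\end{enumerate}

Several ingredients are borrowed. Replacing the zero set of a Jacobian by a nearby regular level set, repeatedly, is a device of Khovanskii \cite{Kh}. Corollary \ref{cor:tietze} is modelled on the Tietze--Nakajima theorem on locally convex sets, and Lemma \ref{lem:local} on the decomposition of a vector into conformal elementary vectors. Sets that behave well under all coordinate projections are studied in \cite{BGV}. Passing from finitely many good pieces to a definable relation, in the proof of Theorem \ref{thm:definable}, follows \cite{KO}.

Section \ref{sec:critical} fixes notation and states the bound on chains of critical points. Section \ref{sec:axiom} isolates the property that is proved by induction. Sections \ref{sec:general} and \ref{sec:routes} carry out steps (1)--(3), and Section \ref{sec:induction} carries out step (4). Section \ref{sec:alg} contains the algorithm and the lower bounds. Three self-contained proofs are postponed to the Annex.

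\section{Monotone paths and critical points}\label{sec:critical}

\subsection{Limits of monotone paths}

\begin{notation}
A \emph{box} is a set $[a,b]=\{x\mid a\le x\le b\}$. It counts as one of its own faces. For sets $A,B$ we write $A<B$ if $x<y$ for all $x\in A$ and $y\in B$. For $K\subset\{1,\dots,k\}$ we write $x_K=(x_i)_{i\in K}$. Finally, $\Tie(x,y)=\{i\mid x_i=y_i\}$ and $\one=(1,\dots,1)$.
\end{notation}

A monotone path from $x$ to $y$ stays in $[x,y]$. It can be parametrized by $\sigma$, and is then an isometry for the $\ell_1$-norm. Non-empty compact sets $A_1<\dots<A_N$ always lie in the interiors of boxes $Q_1<\dots<Q_N$, obtained by slightly enlarging their bounding boxes.

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item If $x\leadsto_\Delta y$ and $y\leadsto_{\Delta'}z$, then $x\leadsto_{\Delta+\Delta'}z$.
\item Suppose that $x_\mu\leadsto y_\mu$ in $Z_\mu$, that $(x_\mu,y_\mu)$ tends to $(x,y)$, and that every accumulation point of a sequence $z_\mu\in Z_\mu$ lies in $Z$. Then $x\leadsto y$ in $Z$. The same holds for $\leadsto_\Delta$.
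\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply the polynomials. For (2), a subsequence of the paths converges by the Arzel\`a--Ascoli theorem. Scale the polynomials $F_j$ to have norm one and pass to a further subsequence. Their limits are non-zero and vanish on the limit path.
\end{proof}

\subsection{Regular sets}

Until the end of Subsection \ref{subsec:basic} we fix integers $k,D\ge2$. For $0\le n\le k-1$ put $D_n=4^{k(k-1-n)}D$.

\begin{definition}
A \emph{regular set of dimension $n$} is a compact set $Y\subset\R^k$ that is open in the zero set of $k-n$ polynomials of degree at most $D_n$, whose gradients are independent at every point of $Y$.
\end{definition}

Such a set is a compact analytic manifold and a union of connected components of an algebraic set. Let $n\ge1$, let $G$ have degree at most $4^kD_n$, and let $c$ be a regular value of $G|_Y$. Then every open and closed subset of $Y\cap\{G=c\}$ is a regular set of dimension $n-1$. A non-empty transversal intersection of $Y$ with an affine subspace is regular. So is the image of $Y$ under a linear automorphism.

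\begin{notation}\label{not:beta}
Fix an integer $\beta=(2^{k^2}D)^{O(k)}$ that exceeds
\begin{itemize}
\item $kD_0^k$ and $(2k^2)^k$, and hence $6^k$;
\item the number of connected components of any subset of $\R^k$ defined by at most $3k+1$ equations and weak inequalities of degree at most $D_0$.
\end{itemize}
This is possible by Milnor's bound \cite{Milnor}.
\end{notation}

\subsection{Chains of critical points}

\begin{definition}
Let $f:\R^k\to\R^m$ be linear. A point $w$ of a regular set $Y$ is \emph{$f$-critical} if no tangent vector $v\in T_wY$ satisfies $f(v)>0$.
\end{definition}

The $f$-critical points may fill an open subset of $Y$. Nevertheless they contain no long chain. The proof is in Subsection \ref{annex:height}.

\begin{proposition}\label{prop:height}
Let $Y$ be a regular set of dimension $n$, and let $1\le m\le k$. If $w_1,\dots,w_N$ are $f$-critical and $f(w_1)<\dots<f(w_N)$, then $N<\beta^{2n+1}<\beta^{2k}$.
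\end{proposition}

\section{Axiomatics for shortcuts}\label{sec:axiom}

Theorem \ref{thm:shortcut} is too weak to be proved by induction as it stands. We strengthen it by replacing points with connected sets.

\begin{definition}
A \emph{marked chain} of length $N$ in $Z$ is a sequence $\Gamma_1<\dots<\Gamma_N$ of compact connected subsets of $Z$, together with points $x_i,y_i\in\Gamma_i$.

A compact semi-algebraic set $Z$ has the \emph{shortcut property} $\SP(M,\Delta)$ if for every marked chain of length $M$ in $Z$ there are $i<j$ with $x_i\leadsto_\Delta y_j$ in $Z$.
\end{definition}

The property can be used $r$ times in a row at a cost linear in $r$.

\begin{lemma}\label{lem:relay}
Suppose that $Z$ has $\SP(M,\Delta)$. Let $r\ge 1$ and let $Q_1<\dots<Q_{rM}$ be boxes. For each $i$ and each $l\in\{1,\dots,r\}$, let $v_{i,l}$ and $u_{i,l}$ lie in a common connected component of $Z\cap Q_i$. Then there are $i_0<i_1<\dots<i_r$ such that
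\[
v_{i_{l-1},l}\leadsto_\Delta u_{i_l,l}\quad\text{in }Z,\qquad l=1,\dots,r.
\]
\end{lemma}

\begin{proof}
Let $I_0=\{1,\dots,rM\}$. Let $I_l$ consist of those $j\in I_{l-1}$ for which $v_{i,l}\leadsto_\Delta u_{j,l}$ for some $i\in I_{l-1}$ with $i<j$. Any $M$ indices of $I_{l-1}\setminus I_l$ would give a marked chain violating $\SP(M,\Delta)$. So each step removes fewer than $M$ indices, and $I_r\neq\emptyset$. Choose $i_r\in I_r$ and work backwards.
\end{proof}

\section{Monotone paths in general position}\label{sec:general}

\begin{notation}\label{not:J}
Let $Y$ be a regular set of dimension $n\ge1$. Let $J$ be the product of all maximal minors of the Jacobian matrix of its equations, so that $\deg J^2\le2^{k+1}kD_n\le4^kD_n$. For $\eps>0$ put
\begin{align*}
Z&=Y\cap\{J=0\}, & O_\eps&=Y\cap\{J^2\le\eps\},\\
U&=Y\setminus Z, & H_\eps&=Y\cap\{J^2=\eps\}.
\end{align*}
We always take $\eps$ to be a regular value of $J^2|_Y$. Then $H_\eps$ is a regular set of dimension $n-1$.
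\end{notation}

\subsection{Ascending curves}

Call an $n$-dimensional subspace $T\subset\R^k$ \emph{generic} if any $n$ coordinates are independent on it. For $u\in U$ the space $T_uY$ is generic.

Let $T$ be generic and $|I|=n-1$. Then $T\cap\{v_I=0\}$ is a line, spanned by a vector whose other coordinates are all non-zero. We call $I$ \emph{ascending} if these coordinates have the same sign. This condition is locally constant in $T$.

Let $\mathcal K(T)$ be the family of the sets $\{i\mid v_i=0\}$ with $v\in T$, $v\ge0$. It is closed under intersection. The extreme rays of the pointed cone $T\cap\{v\ge0\}$ correspond to the ascending sets, and they generate the cone. So $\mathcal K(T)$ consists of $\{1,\dots,k\}$ and the intersections of ascending sets, and it too is locally constant in $T$. We write $\mathcal K(u)=\mathcal K(T_uY)$.

Suppose that $I$ is ascending at $u\in U$. The component of $u$ in $U\cap\{x_I=u_I\}$ is a smooth curve, closed in $U$. We orient it so that all coordinates outside $I$ strictly increase, and call its part from $u$ onwards an \emph{ascending curve}. It eventually leaves every compact subset of $U$. By B\'ezout's inequality it lies on an algebraic curve of degree at most $D_0^k$. So its compact arcs are monotone paths of degree at most $D_0^k$.

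\begin{lemma}\label{lem:local}
Every $u\in U$ is the center of an open cube $V$ with the following properties. The set $Y\cap V$ lies in $U$, the family $\mathcal K$ is constant on it, and all $x\le z$ in $Y\cap V$ satisfy $\Tie(x,z)\in\mathcal K(u)$ and $x\leadsto z$ in $U$.
\end{lemma}

\begin{proof}
Near $u$, the set $Y$ is the graph of a smooth map $\varphi$ over a ball in the first $n$ coordinates. For $x,z\in Y$ near $u$, the vector $z-x$ lies in the graph of the average of $d\varphi$ over a short segment. This graph is a subspace close to $T_uY$, so it is generic and has the same family $\mathcal K$. For small $V$ this proves every claim except $x\leadsto z$.

If $x\ne z$, choose an ascending set $I\supset\Tie(x,z)$. Follow the ascending curve from $x$ to its last point $x'$ in the compact set $Y\cap[x,z]\subset U$. At $x'$ some coordinate outside $I$ has reached its value at $z$, so $\Tie(x',z)\supsetneq\Tie(x,z)$. After at most $k$ such steps we arrive at $z$.
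\end{proof}

\subsection{Stability of reachability}

\begin{proposition}\label{prop:stable}
Suppose that $w\leadsto z$ in $U$. Then $\Tie(w,z)\in\mathcal K(w)=\mathcal K(z)$. Moreover, $w'\leadsto z'$ in $U$ for every pair $(w',z')\in Y^2$ that is close enough to $(w,z)$ and satisfies $w'\le z'$.
\end{proposition}

\begin{proof}
Cut the path into finitely many pieces, each inside a cube of Lemma \ref{lem:local}. The family $\mathcal K$ is constant along the path, and $\Tie(w,z)$ is the intersection of the tie sets of the pieces. This proves the first assertion.

Call a pair \emph{stable} if it satisfies the second assertion. The endpoints of each piece form a stable pair, by Lemma \ref{lem:local}. So it suffices to show that if $w\leadsto u\leadsto z$ in $U$, with $w\ne u\ne z$, and $(w,u)$ and $(u,z)$ are stable, then $(w,z)$ is stable.

Let $K_1=\Tie(w,u)$, $K_2=\Tie(u,z)$ and $K=K_1\cap K_2$. By the first assertion there are non-negative vectors $c_1,c_2\in T_uY$ that vanish exactly on $K_1$ and $K_2$ respectively. In particular $|K|<n$, so $x\mapsto x_K$ is a submersion on $U$.

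The vector $c_2-c_1$ is zero on $K$, positive on $K_1\setminus K$ and negative on $K_2\setminus K$. Move $u$ slightly in this direction inside the manifold $U\cap\{x_K=u_K\}$. We obtain $\tilde u$, arbitrarily close to $u$, with
\[
w_K=\tilde u_K=z_K,\qquad w_j<\tilde u_j<z_j\quad(j\notin K).
\]
Fix $\tilde u$ so that $(w,\tilde u)$ and $(\tilde u,z)$ lie in the open neighborhoods given by the stability of $(w,u)$ and $(u,z)$.

Now let $w'\le z'$ be close to $w,z$. By the submersion property there is $u'\in U$ close to $\tilde u$ with $u'_K=w'_K$. Then $w'\le u'\le z'$, and therefore $w'\leadsto u'\leadsto z'$ in $U$.
\end{proof}

\begin{corollary}\label{cor:short}
Suppose that $w\leadsto z$ in $Y$, and that every monotone path in $Y$ from $w$ to $z$ lies in $U$. Then $w\leadsto_\beta z$ in $Y$.
\end{corollary}

\begin{proof}
The set $A=\{u\mid w\leadsto u\leadsto z\text{ in }Y\}$ is contained in $U$, and it is compact by Lemma \ref{lem:limit}. If $w\neq z$, Proposition \ref{prop:stable} provides an ascending set $I\supset\Tie(w,z)$. Follow the ascending curve from $w$ to its last point $w'$ in $A$.

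Suppose that $\Tie(w',z)\subset I$. Then the points of the curve just after $w'$ are still $\le z$. They belong to $A$ by Proposition \ref{prop:stable}, a contradiction. Hence $\Tie(w',z)\supsetneq\Tie(w,z)$.

The pair $(w',z)$ again satisfies the hypothesis. So we reach $z$ with at most $k$ arcs, of total degree at most $kD_0^k<\beta$.
\end{proof}

\begin{corollary}\label{cor:tietze}
Let $Q$ be a box, and let $C$ be a connected component of $Y\cap Q$ contained in $U$. Then $x\leadsto_\beta z$ in $Y$ for all $x\le z$ in $C$.
\end{corollary}

\begin{proof}
Let $A\subset C^2$ be the set of pairs joined in $Y$ by a path that becomes monotone after changing the signs of some coordinates. Such a path stays in $Q$, hence in $C$. The set $A$ contains the diagonal, and it is closed by Lemma \ref{lem:limit}.

It is also open. Let $(x,z)\in A$ and let $(x',z')\in C^2$ be close to it. Change signs so that $x'\le z'$. The path from $x$ to $z$ is then monotone, because the coordinates in $\Tie(x,z)$ are constant on it. So Proposition \ref{prop:stable}, applied to each of the finitely many reflections of $Y$, gives $(x',z')\in A$.

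Since $C^2$ is connected, $A=C^2$. For $x\le z$ this means that $x\leadsto z$. All monotone paths in $Y$ from $x$ to $z$ lie in $C$, so Corollary \ref{cor:short} applies.
\end{proof}

\section{Routes}\label{sec:routes}

We keep Notation \ref{not:J}.

\begin{definition}
Let $O\subset Y$ and let $Q$ be a box. An \emph{$O$-route in $Q$} from $x$ to $y$ with $r\ge0$ \emph{stops} is a sequence
\[
x=u_0,\ v_1,u_1,\ \dots,\ v_r,u_r,\ v_{r+1}=y
\]
of points of $Y\cap Q$ such that
\begin{itemize}
\item $u_l\leadsto v_{l+1}$ in $Y$ for $0\le l\le r$ (these are the \emph{legs});
\item $v_l$ and $u_l$ lie in a common connected component of $O\cap Q$ for $1\le l\le r$.
\end{itemize}
The route is \emph{short} if $u_l\leadsto_\beta v_{l+1}$ for every leg.
\end{definition}

\begin{lemma}\label{lem:shorten}
If there is an $O_\eps$-route in $Q$ from $x$ to $y$, then there is a short one with at most $\beta$ stops.
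\end{lemma}

\begin{proof}
Put $C=(O_\eps\cap Q)\cup\{x,y\}$, and let $A$ be the set of points of $C$ reached from $x$ by short routes. It is a union of connected components of $C$, so $A$ and $C\setminus A$ are compact.

Suppose that $y\notin A$. Then some leg of the given route goes from $A$ to $C\setminus A$. Among all pairs $u\in A$, $v\in C\setminus A$ with $u\leadsto v$ in $Y$, choose one that minimizes $\sigma(v)-\sigma(u)$. This is possible by Lemma \ref{lem:limit}.

By minimality, a monotone path from $u$ to $v$ can meet $O_\eps$ only at its endpoints. Since $u\ne v$, the path lies in $\{J^2\ge\eps\}$, hence in $U$. Corollary \ref{cor:short} now gives $v\in A$, a contradiction.

So there is a short route to $y$. One with the fewest stops uses each component of $O_\eps\cap Q$ at most once, and there are at most $\beta$ components.
\end{proof}

The next proposition is the central step.

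\begin{proposition}\label{prop:route}
Let $N_0=(\beta+1)\beta^{2k+1}$. Consider a marked chain of length $N_0$ in $Y$, contained in the interior of a box $Q$. Then for some $i<j$ there is a short $Z$-route in $Q$ from $x_i$ to $y_j$ with at most $\beta$ stops.
\end{proposition}

\begin{proof}
It suffices to prove this with $O_\eps$ in place of $Z$, for every regular value $\eps>0$. Indeed, let $\eps\to0$. Along a subsequence, the indices $i,j$ and the number of stops are constant, and the points of the route converge. We may also assume that the components used by the stops converge in the Hausdorff metric. Their limits are connected subsets of $Z\cap Q$, and Lemma \ref{lem:limit} takes care of the legs.

So fix $\eps$ and write $O=O_\eps$, $H=H_\eps$.

\smallskip\noindent\textbf{Step 1. Choice of two boxes.}
By Sard's theorem there is a box $B\subset Q$, with the chain in its interior, such that the affine hull of every face $\mathcal F$ of $B$ is transversal to $H$. The intersection $H_{\mathcal F}$ of $H$ with this affine hull is empty or regular.

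Split the chain into $\beta^{2k+1}$ blocks of $\beta+1$ consecutive sets. Enclose the blocks in boxes $B_1<B_2<\cdots$ lying in the interior of $B$.

Let $\mathcal F$ be a face of $B$ and let $\emptyset\ne K\subset\{1,\dots,k\}$. Say that $(\mathcal F,K)$ \emph{spoils} $B_a$ if $H_{\mathcal F}$ has an $x_K$-critical point $w$ with $w_K=z_K$ for some $z\in B_a$. By Proposition \ref{prop:height}, each pair spoils fewer than $\beta^{2k}$ boxes. There are at most $6^k<\beta$ pairs. So some box $B'=B_a$ is not spoiled by any pair.

The set $Y\cap B'$ has at most $\beta$ connected components. One of them, $C$, therefore contains two sets $\Gamma_i,\Gamma_j$ with $i<j$. If $C\cap O=\emptyset$, then $x_i\leadsto_\beta y_j$ by Corollary \ref{cor:tietze}, and we are done. Otherwise fix $w_0\in C\cap O$.

\smallskip\noindent\textbf{Step 2. Every point of $C$ is reached from $w_0$.}
Let $R$ be the set of endpoints of $O$-routes in $B$ that start at $w_0$, and let $W=R\cap O$. The set $W$ is a union of connected components of $O\cap B$, so it is compact. Also
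\[
R=\{z\in Y\cap B\mid w\leadsto z\text{ in }Y\text{ for some }w\in W\},
\]
so $R$ is compact. We show that $R$ is a neighborhood in $Y$ of each $z\in R\cap B'$. Since $C$ is connected and contains $w_0$, this will give $C\subset R$.

If $J(z)^2<\eps$, a connected neighborhood of $z$ in $Y$ lies in $O\cap B$, hence in $W$.

Suppose that $J(z)^2\ge\eps$. Take a monotone path from $W$ to $z$, and let $w$ be its last point in $O$. Then $w\in W\cap H$. The rest of the path lies in $\{J^2\ge\eps\}$, so $w\leadsto z$ in $U$.

We claim that there are points $w'\in W$, arbitrarily close to $w$, with $w'<z$. Let $K=\Tie(w,z)$. If $K=\emptyset$, take $w'=w$. Otherwise let $\mathcal F$ be the face of $B$ that contains $w$ in its relative interior. Since $w_K=z_K$ and $B'$ is not spoiled, $w$ is not $x_K$-critical on $H_{\mathcal F}$. So we can move $w$ slightly inside $H\cap\mathcal F$ while strictly decreasing all the coordinates in $K$. The new point $w'$ lies in the same component of $O\cap B$ as $w$, and $w'<z$. This proves the claim.

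Take $w'$ close enough to $w$. By Proposition \ref{prop:stable}, $w'\leadsto z'$ for every $z'\in Y$ near $z$. These points $z'$ lie in $B$, hence in $R$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
A point is $f$-critical if and only if it is $(-f)$-critical. So Step 2, with the order reversed, shows that $w_0$ is reached from every point of $C$. Concatenating, we obtain an $O$-route from $x_i$ to $y_j$ in $B$, and hence in $Q$. Lemma \ref{lem:shorten} finishes the proof.
\end{proof}

\section{Deformation and induction on the dimension}\label{sec:induction}

\subsection{The shortcut property for regular sets}

\begin{lemma}\label{lem:singular}
Suppose that all regular sets of dimension $n-1$ have $\SP(M,\Delta)$. With Notation \ref{not:J}, if $Z$ is nowhere dense in $Y$, then $Z$ has $\SP(\beta M,\beta\Delta)$.
\end{lemma}

\begin{proof}
Take a marked chain of length $\beta M$ in $Z$, and boxes $Q_1<Q_2<\cdots$ with $\Gamma_i$ in the interior of $Q_i$. Let $\rho>0$ be so small that the closed $\rho$-neighborhood of $\Gamma_i$ lies in $Q_i$ for each $i$.

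Cover $Z$ by finitely many connected open subsets of $Y$ of diameter less than $\rho$, each meeting $Z$. On each of them $J^2$ takes the value $0$ and some positive value. Hence for a small regular value $\eps<\rho$, every point of $Z$ is within $\rho$ of $H_\eps$.

The connected set $\Gamma_i$ is thus covered by the closed $\rho$-neighborhoods of the at most $\beta$ components of $H_\eps\cap Q_i$. So there are points $v_{i,l},u_{i,l}$, $1\le l\le\beta$, with $v_{i,l}$ and $u_{i,l}$ in a common component, such that
\[
|x_i-v_{i,1}|,\quad|u_{i,l}-v_{i,l+1}|,\quad|u_{i,\beta}-y_i|\ \le\ 2\rho .
\]
If fewer than $\beta$ pairs are needed, we repeat the last point.

Lemma \ref{lem:relay} gives $i_0<\dots<i_\beta$ with $v_{i_{l-1},l}\leadsto_\Delta u_{i_l,l}$ in $H_\eps$. Let $\rho\to0$ along a sequence on which the indices are constant and the points converge. The gaps between consecutive paths close, and Lemma \ref{lem:limit} gives $x_{i_0}\leadsto_{\beta\Delta}y_{i_\beta}$ in $Z$.
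\end{proof}

\begin{proposition}\label{prop:SP}
Every regular set $Y$ of dimension $n$ has $\SP(M_n,\Delta_n)$, where
\[
M_n=\beta^{(2k+5)n+1},\qquad\Delta_n=\beta^{4n}.
\]
\end{proposition}

\begin{proof}
If $n=0$, then $Y$ has fewer than $\beta$ points, so it has no marked chain of length $M_0$. Let $n\ge1$ and take a marked chain of length $M_n$.

We may assume that $Z$ is nowhere dense in $Y$. To see this, pick a point in each component of $Y$. There are linear maps $A$, arbitrarily close to the identity, that make the tangent spaces at these points generic. By analyticity, the set $Z$ attached to $AY$ is then nowhere dense. The image of the marked chain is a marked chain, and the conclusion for the sets $AY$ passes to $Y$ by Lemma \ref{lem:limit}.

By induction and Lemma \ref{lem:singular}, $Z$ has $\SP(\beta M_{n-1},\beta\Delta_{n-1})$. Since $N_0\le\beta^{2k+3}$, the chain contains $\beta^2M_{n-1}$ successive groups of $N_0$ sets. Enclose the groups in the interiors of boxes $Q_1<Q_2<\cdots$.

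Proposition \ref{prop:route} gives a short $Z$-route in each $Q_a$. It starts at a point $x_{i(a)}$ and ends at a point $y_{j(a)}$, where $i(a)<j(a)$ are indices of group $a$. If one of these routes has no stop, we are done. Otherwise, by repeating a point, we arrange that each has exactly $\beta$ stops $(v_{a,l},u_{a,l})$.

Apply Lemma \ref{lem:relay} to $Z$ with $r=\beta$, and let $a_0<\dots<a_\beta$ be the resulting indices. Then
\[
x_{i(a_0)}\leadsto v_{a_0,1}\leadsto u_{a_1,1}\leadsto v_{a_1,2}\leadsto u_{a_2,2}\leadsto\cdots\leadsto u_{a_\beta,\beta}\leadsto y_{j(a_\beta)} .
\]
The arrows are alternately legs of the routes and paths supplied by the lemma. The total degree is at most $(\beta+1)\beta+\beta^2\Delta_{n-1}\le\Delta_n$, and $i(a_0)<j(a_\beta)$.
\end{proof}

\subsection{Basic closed sets}\label{subsec:basic}

\begin{proposition}\label{prop:basic}
Let $C=\{P_1\ge0,\dots,P_r\ge0\}\subset\R^k$ be nowhere dense. Suppose that $\sum\deg P_l\le D$ and that $\{P_1\ge-1\}$ is bounded. Put $M=M_{k-1}$ and $\Delta=\Delta_{k-1}$. Then among any $M$ points $z_1\le\dots\le z_M$ of $C$, two satisfy $z_i\leadsto_\Delta z_j$ in $C$ with $i<j$.
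\end{proposition}

\begin{proof}
Suppose first that $z_1<\dots<z_M$. For $0<\eta<1$, the compact sets
\[
C_\eta=\{P_1+\eta\ge0,\dots,P_r+\eta\ge0\}
\]
decrease to $C$ as $\eta\to0$. Choose a regular value $\eps\in(0,\eta^r)$ of $G=\prod_l(P_l+\eta)$, and put $Y_\eta=C_\eta\cap\{G=\eps\}$. All the factors of $G$ are positive on $Y_\eta$, so $Y_\eta$ is a regular set of dimension $k-1$.

Let $z\in C$, and let $z'\notin C$ be close to $z$. For small $\eta$ we have $z'\notin C_\eta$. On the segment from $z$ to $z'$, the polynomial $G$ starts at a value at least $\eta^r$ and reaches $0$ before the segment leaves $C_\eta$. So the segment meets $Y_\eta$.

Hence each $z_i$ is a limit of points of $Y_\eta$. Apply Proposition \ref{prop:SP} to these points, viewed as one-point sets, and then Lemma \ref{lem:limit}.

In general we may assume that the $z_i$ are distinct. For $t>0$, the linear automorphism $A_t(x)=x+t\sigma(x)\one$ makes all the inequalities strict. Apply the first case to $A_tC$ and let $t\to0$.
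\end{proof}

\subsection{Proofs of Theorem \ref{thm:shortcut} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:shortcut}]
The polynomials describing $S$ realize $(sd)^{O(k)}$ sign conditions \cite{BPR}. At the cost of this factor in $M$, we may assume that all the points satisfy the same sign condition.

Identify $\R^k$ with $\R^k\times\{0\}\subset\R^{k+1}$. Replace each strict inequality $\pm P>0$ of the sign condition by $\pm P-\eta\ge0$, with $\eta>0$ small. Replace each equation, including $x_{k+1}=0$, by two weak inequalities. Add the inequality of a large ball. We obtain a nowhere dense set $C\subset S\times\{0\}$ that contains all the points and is defined by at most $2s+3$ weak inequalities of degree at most $d$.

Apply Proposition \ref{prop:basic} in $\R^{k+1}$ with $D=(2s+3)d$. Its constants are at most $\beta^{O(k^2)}=(2^{k^2}sd)^{O(k^3)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
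Let $M,\Delta$ be as in Theorem \ref{thm:shortcut}, and let $\gamma:[0,1]\to S$ be a monotone path from $p$ to $q$. Call two times $t<t'$ \emph{linked} if $\gamma(t)\leadsto_\Delta\gamma(t')$ in $S$.

We claim that each $t$ is linked with all $t'>t$ close enough to $t$. If not, there are times $t_1>t_2>\cdots$ tending to $t$, none linked with $t$. We may assume that all the $\gamma(t_i)$ lie in a box $Q$ around $\gamma(t)$ for which $S\cap Q$ is closed. Among any $M$ times two are linked. So by Ramsey's theorem we may pass to a subsequence in which all pairs are linked. The paths from $\gamma(t_i)$ to $\gamma(t_1)$ lie in $S\cap Q$. By Lemma \ref{lem:limit}, $t$ and $t_1$ are linked, a contradiction. The same argument applies to $t'<t$.

Consider the times reached from $0$ by finitely many links. By the claim, their supremum is attained and equals $1$. Take a shortest sequence $0=t_0<\dots<t_r=1$ in which consecutive terms are linked. No two of $t_0,t_2,t_4,\dots$ are linked, so $r<2M$. Hence $p\leadsto_{2M\Delta}q$.
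\end{proof}

\section{The reachability algorithm}\label{sec:alg}

\subsection{Encoding a path}

The \emph{Thom encoding} of a real root of a non-zero univariate polynomial is the list of the signs of the polynomial and of its derivatives at that root. No other real number has the same list of signs \cite[Proposition 2.28]{BPR}.

\begin{lemma}\label{lem:encode}
Let $\gamma$ be a monotone path of degree at most $\Delta$, parametrized by $\sigma$. The $F_j$ can be chosen so that $F_j(t,X)$ is a non-zero polynomial for every $t$. The parameter interval then splits into $(k\Delta)^{O(1)}$ points and open intervals, on each of which every $\gamma_j(t)$ has a constant Thom encoding as a root of $F_j(t,X)$. The path lies on an algebraic curve of degree at most $\Delta^k$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is not constant. Divide $F_j$ by its factors in $\R[T]$. By continuity the quotient still vanishes on the path.

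Take a cylindrical decomposition of the plane adapted to all the $F_j$ and their $X$-derivatives. It has $(k\Delta)^{O(1)}$ cells \cite[Chapter 11]{BPR}. Over each cell of the $T$-axis, the continuous function $\gamma_j$ follows a single section, so its Thom encoding is constant.

The complex solutions of the $k$ equations $F_j(\sigma(x),x_j)=0$ have finite fibers over $\sigma$. The last assertion thus follows from B\'ezout's inequality.
\end{proof}

\begin{algorithm}[Monotone Reachability]\label{alg:reach}\hfill
\begin{itemize}
\item \textbf{Input}: a description of a locally closed semi-algebraic set $S\subset\R^k$, and optionally two rational points $p,q$.
\item \textbf{Output}: a quantifier-free description of $\mathrm{Reach}(S)$, or the truth value of $p\leadsto q$.
\item \textbf{Complexity}: as in Theorem \ref{thm:alg}(1) and (2).
\item \textbf{Step 1}. Let $\Delta$ be the bound of Theorem \ref{thm:main}. Introduce a tuple $c$ of real variables standing for the data of Lemma \ref{lem:encode}: the coefficients of the $F_j$, the subdivision points, and one variable for each sign of each Thom encoding. Write the quantifier-free formula $\Phi(c,t,x)$ which says that $t$ lies in one of the pieces, and that the numbers $\partial_X^eF_j(t,x_j)$, $0\le e\le\Delta$, have the signs prescribed for that piece.
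\item \textbf{Step 2}. Write the formula in $(p,q)$ which says that $p\le q$ and that there exists $c$ with the following properties:
\begin{enumerate}
\item $\Phi(c,\sigma(p),p)$ and $\Phi(c,\sigma(q),q)$ hold;
\item for all $t\in[\sigma(p),\sigma(q)]$ there exists $x$ with $\Phi(c,t,x)$;
\item if $\Phi(c,t,x)$, $\Phi(c,t',x')$ and $t\le t'$, then $x\le x'$, $\sigma(x)=t$ and $x\in S$.
\end{enumerate}
\item \textbf{Step 3}. Eliminate the quantifiers, or substitute $p,q$ and decide the resulting sentence.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of correctness]
If $p\leadsto q$, Theorem \ref{thm:main} and Lemma \ref{lem:encode} provide $c$. Conversely, suppose that $c$ satisfies (1)--(3). Then $\Phi$ defines a non-decreasing map $\gamma:[\sigma(p),\sigma(q)]\to S$ from $p$ to $q$ with $\sigma(\gamma(t))=t$. Such a map is an $\ell_1$-isometry, hence continuous.
\end{proof}

\begin{proof}[Proof of complexity]
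The formula has three blocks of quantifiers. Its number of variables, its number of polynomials and their degrees are all at most some $N=(sd)^{O(k^5)}$. For a fixed number of blocks, quantifier elimination takes $2^{N^{O(1)}}$ operations \cite[Chapter 14]{BPR}. Such sentences are decided in parallel time polynomial in $N$ and $L$ \cite[Theorem 1.1]{Ren}, hence in space polynomial in $N$ and $L$.
\end{proof}

\subsection{Trajectories}\label{subsec:traj}

For a polyhedral norm $\nu=\max(\ell_1,\dots,\ell_m)$, define
\[
\Psi:\R\times\R^k\to\R^m,\qquad\Psi(t,x)=(t-\ell_1(x),\dots,t-\ell_m(x)).
\]
Then $\Psi(t,x)\le\Psi(t',x')$ if and only if $\nu(x'-x)\le t'-t$. In particular $\Psi$ is injective. It identifies the $\nu$-trajectories in $S$ with the monotone paths in $\Psi(S)$. The set $\Psi(S)$ is described by at most $s+m$ polynomials of degree at most $d$, and it is locally closed if $S$ is.

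\subsection{Simulating exponentially many steps}

In this subsection, distances and trajectories refer to the maximum norm.

Let $E\subset[0,1]^r\times[0,1]^r$ be a fixed non-empty compact semi-algebraic relation, and let $n\ge1$. For $t\in[0,2^n]$ put
\[
w_0=2^{-n}t,\qquad w_{i+1}=1-|2w_i-1|,\qquad w=w_n .
\]
Each of $w_1,\dots,w_n$ is $1$-Lipschitz in $t$, and $w$ is the distance from $t$ to the nearest even integer. For $x,y\in[0,1]^r$ put
\[
2a^\pm=\pm x-(t+w)\one,\qquad 2b^\pm=\pm y-(t-w)\one ,
\]
so that $x=a^+-a^-$ and $y=b^+-b^-$. Let $S_n$ be the set of all points $(t,w_1,\dots,w_n,a^+,a^-,b^+,b^-)$ obtained in this way for which
\[
\mathrm{dist}((x,y),E)\le1-w,\qquad\mathrm{dist}((y,x),E)\le w .
\]
It is compact and is described by $O(n)$ polynomials of bounded degree. These can be taken linear if $E$ is semi-linear.

\begin{lemma}\label{lem:simulate}
There is a trajectory in $S_n$ with $(y,x)=(c_{-1},c_0)$ at time $0$ and $(y,x)=(c_{2^n-1},c_{2^n})$ at time $2^n$ if and only if these values extend to a sequence $(c_i)$ with $(c_{i-1},c_i)\in E$ for $0\le i\le2^n$.
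\end{lemma}

\begin{proof}
On $[i,i+1]$ with $i$ even, we have $\dot a^\pm=\pm\dot x/2-\one$ and $\dot b^\pm=\pm\dot y/2$. So the speed limit says exactly that $x$ is constant and $y$ is $2$-Lipschitz. For odd $i$ the roles of $x$ and $y$ are exchanged.

Given a trajectory, put $c_i=x(i)$ for even $i$ and $c_i=y(i)$ for odd $i$. The distance conditions at time $i$ give $(c_{i-1},c_i)\in E$.

Conversely, suppose that the sequence is given. On $[i,i+1]$, keep the constant vector at $c_i$ and move the other one linearly from $c_{i-1}$ to $c_{i+1}$. The speed limit and both distance conditions hold.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:alg} and Theorem \ref{thm:geodesic}}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Algorithm \ref{alg:reach} gives the semi-algebraicity, (1) and (2).

For (3), fix a language in NEXP. It is accepted by a non-deterministic machine with two binary stacks in fewer than $2^n$ steps, where $n$ is polynomial in the input length. We may assume that there is a single accepting configuration.

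We use a standard encoding (see \cite{KCG}). A stack $e_1\dots e_h$ is the number $\sum(2e_i+1)4^{-i}$. Its top symbol is read by testing membership in $\{0\}$, $[1/4,1/2]$ or $[3/4,1]$, and pushing and popping are affine maps. With a third coordinate for the state, configurations become points of $[0,1]^3$. So there is a compact rational semi-linear relation $E$ such that, for each configuration $c$, we have $(c,c')\in E$ exactly when $c'$ is $c$ or a successor of $c$.

Apply Lemma \ref{lem:simulate}, with $c_{-1}=c_0$ the initial configuration and $c_{2^n-1}=c_{2^n}$ the accepting one. Then apply $\Psi$. This is a polynomial time reduction.

For (4), take $r=1$ and $E=\{(u,u^2)\mid0\le u\le1\}$. The set $\Psi(S_n)$ lies in $\R^{2n+8}$. For $u,v\in[0,1]$, the state $(v,v^2)$ at time $2^n$ is reachable from the state $(u,u^2)$ at time $0$ if and only if $v=u^{2^{2^n}}$. Substitute these states in a quantifier-free description of $\mathrm{Reach}(\Psi(S_n))$. The result describes an arc of an irreducible plane curve of degree $2^{2^n}$, so one of its non-zero polynomials vanishes on that curve. The substitution at most doubles degrees. So the description contains a polynomial of degree at least $2^{2^n-1}$.
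\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Part (1) follows from Theorem \ref{thm:alg} and Subsection \ref{subsec:traj}.

For (2), note that $d^\nu_S(p,q)$ is the infimum of the $T\ge0$ such that a $\nu$-trajectory in $\R\times S$ joins $(0,p)$ to $(T,q)$. So its graph is obtained from $\mathrm{Reach}(\Psi(\R\times S))$ by quantifier elimination. Since $S$ is closed, the infimum is attained, by Lemma \ref{lem:limit}. Apply Theorem \ref{thm:main} and Lemma \ref{lem:encode} at the optimal $T$, and project the resulting path to $S$.

The converse is proved in Subsection \ref{annex:converse}.
\end{proof}

\section{Annex: auxiliary proofs}

\subsection{Chains of critical points}\label{annex:height}

\begin{proof}[Proof of Proposition \ref{prop:height}]
We use induction on $n$. If $n=0$, then $Y$ has fewer than $\beta$ points. Let $n\ge1$ and suppose that $N\ge\beta^{2n+1}$.

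\smallskip\noindent\textbf{Step 1. Reduction to $n+1$ forms.}
Consider the $2km\le2k^2$ linear forms $f_j\pm\eta x_l$, with $\eta>0$ small. Each of them strictly increases along $w_1,\dots,w_N$. No non-zero vector $v\in T_{w_i}Y$ makes all of them non-negative, since this would force $f(v)>0$. Both properties survive a small perturbation of the forms. So we may also assume that any $n$ of the forms are independent on each $T_{w_i}Y$.

By the separation theorem, $0$ is in the convex hull of the restrictions of the forms to $T_{w_i}Y$. By Carath\'eodory's theorem and independence, some $n+1$ of these restrictions satisfy a linear relation with positive coefficients. There are at most $(2k^2)^k<\beta$ choices of $n+1$ forms. So a single tuple $g:\R^k\to\R^{n+1}$ serves for at least $\beta^{2n}$ of the points. We keep only these points.

\smallskip\noindent\textbf{Step 2. The boundary.}
For each form of $g$, take the Jacobian determinant of the equations of $Y$ and the other $n$ forms. Let $G$ be the product of these determinants, so that $\deg G^2\le2k^2D_n\le4^kD_n$.

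On $Y\cap\{G\ne0\}$, the map $g$ is an immersion, and the normal to its image has no zero coordinate. Let $Y^+$ be the open and closed subset of $Y\cap\{G\neq0\}$ on which these coordinates have the same sign. It contains all our points.

Choose a regular value $\eps>0$ of $G^2|_Y$ that is smaller than every $G(w_i)^2$. The set $Y^+_\eps=Y^+\cap\{G^2\ge\eps\}$ is a compact manifold with boundary $Y'=Y^+\cap\{G^2=\eps\}$. This boundary is a regular set of dimension $n-1$, and all its points are $g$-critical.

Form $\beta^{2n-1}$ blocks of $\beta$ consecutive points $g(w_i)$. The bounding boxes of the blocks are strictly ordered. By the induction hypothesis they cannot all meet $g(Y')$. So some block lies in an open box $\Omega\subset\R^{n+1}$ disjoint from $g(Y')$.

\smallskip\noindent\textbf{Step 3. Counting intersections.}
The map $g:Y^+_\eps\cap g^{-1}(\Omega)\to\Omega$ is a proper immersion of an $n$-manifold without boundary. We co-orient it by its positive normal.

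Choose $a,b\in\Omega\setminus g(Y)$ with $a<g(w_i)<b$ for all points of the block. A smooth path from $a$ to $b$ with derivative $>0$ stays in $\Omega$ and is positively transversal to the immersion. Its intersection number with the immersion is therefore the number of its preimages. Since $\Omega$ is convex, this number is the same for all such paths.

A path through all the points of the block has at least $\beta$ preimages. The preimages of the straight segment are non-degenerate solutions of the equations of $Y$ together with $n$ affine equations. By B\'ezout's inequality there are at most $D_0^k<\beta$ of them. This is a contradiction.
\end{proof}

\subsection{Norms that are not polyhedral}\label{annex:converse}

\begin{proof}[Proof of the converse in Theorem \ref{thm:geodesic}]
If $\nu$ is not semi-algebraic, take for $S$ a cube. So let $\nu$ be semi-algebraic and not polyhedral.

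A convex body is a polytope if all its planar sections through an interior point are polygons \cite{Klee}. So we may restrict to a plane and assume that $k=2$. The convex semi-algebraic function $\varphi(t)=\nu(1,t)$ is not piecewise linear. Hence it is analytic with $\varphi''>0$ near some $t_0$.

Put $u(t)=\pm1/((t-t_0)\varphi''(t))$. Since $u$ has a pole, we can choose the sign and a compact interval near $t_0$, not containing $t_0$, on which $u''>0$. Let $S$ be the arc parametrized on this interval by $(u',tu'-u)$. It is embedded and semi-algebraic, and its speed is
\[
\nu(u'',tu'')=\varphi u''=(\varphi u'-\varphi'u)'\pm\frac1{t-t_0}.
\]
So the inner distance from an endpoint differs from $\pm\log|t-t_0|$ by a semi-algebraic function of $t$. It is therefore not semi-algebraic.
\end{proof}

\subsection{Definable sets}

We use cell decomposition, curve selection and the monotonicity theorem \cite{vdD}.

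\begin{lemma}\label{lem:partition}
Let $I,K\subset\{1,\dots,k\}$ be disjoint. Every definable $S\subset\R^k$ has a finite definable partition with the following property. Any two points $p,q$ of one part with $p_K=q_K$ are joined in $S$ by a definable path on which $x_K$ is constant and each $x_i$, $i\in I$, is non-decreasing or non-increasing.
\end{lemma}

\begin{proof}
We use induction on $|I|$. For $I=\emptyset$, take a cell decomposition with the coordinates in $K$ placed first.

Otherwise pick $i\in I$ and let $I'=I\setminus\{i\}$. Apply the lemma to $S$ with the pair $(I',K\cup\{i\})$. Then apply it to each resulting part $C$ with the pair $(I',K)$.

Let $p,q$ lie in one of the final parts, with $p_K=q_K$ and, say, $p_i\le q_i$. They are joined \emph{inside $C$} by a path $\gamma:[0,1]\to C$ that is suitable for $(I',K)$. Let $a$ be the last time at which $\gamma_i=p_i$, and let $b$ be the first time in $[a,1]$ at which $\gamma_i=q_i$. The times $t\in[a,b]$ with $\gamma_i(t)<\max_{[a,t]}\gamma_i$ form finitely many open intervals.

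On each of these intervals, and on $[0,a]$ and $[b,1]$, the two endpoints of $\gamma$ lie in $C$ and agree in the coordinates $K\cup\{i\}$. Replace each of these portions by a path in $S$ that is suitable for $(I',K\cup\{i\})$. Now $x_i$ is non-decreasing. The endpoints of the portions are unchanged, so every $x_j$, $j\in I'$, keeps its direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definable}]
Write $u\preceq v$ if $u_i\le v_i$ for all $i\le m$, and call a path \emph{admissible} if it is non-decreasing for $\preceq$. Apply Lemma \ref{lem:partition} with $I=\{1,\dots,m\}$ and $K=\emptyset$, and let $N$ be the number of parts.

Let $E$ be the set of pairs $u\preceq v$ in $S$ for which some part $C$ contains one of $u,v$, while the other lies in the closure of $\{x\in C\mid u\preceq x\preceq v\}$. This set is definable.

Each pair in $E$ is joined by a definable admissible path. Suppose for instance that $v\in C$. Curve selection gives a definable arc that starts at $u$ and then lies in $\{x\in C\mid u\preceq x\preceq v\}$. By the monotonicity theorem it is admissible near $u$. Lemma \ref{lem:partition} joins any of its points in $C$ to $v$.

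Now let $\gamma$ be a continuous admissible path in $S$, and fix a time $t$. If $t'>t$ is close enough to $t$, then $\gamma(t')$ lies in a part that $\gamma$ visits at times decreasing to $t$. So $(\gamma(t),\gamma(t'))\in E$, and similarly on the left of $t$. As in the proof of Theorem \ref{thm:main}, the endpoints of $\gamma$ are joined by a finite $E$-chain.

In a shortest such chain, no part contains two non-consecutive points. So the chain has at most $2N$ points. The relation in the theorem is therefore the $2N$-fold composite of the reflexive relation $E$, and it is definable. The assertion on $d_S^\nu$ follows by applying this to $\Psi(\R\times S)$.
\end{proof}

\begin{remark}
Take the squared mutual distances of a finite configuration of points as the monotone coordinates. Theorem \ref{thm:definable} shows that every continuous expansive motion can be replaced by a semi-algebraic, hence piecewise analytic, one with the same endpoints. So in the theorem of Bezdek and Connelly \cite{BC}, which derives the Kneser--Poulsen inequalities in $\R^n$ from a piecewise smooth expansion in $\R^{n+2}$, a continuous expansion suffices.
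\end{remark}

\begin{thebibliography}{99}

\bibitem{BGV} S.~Basu, A.~Gabrielov, and N.~Vorobjov. Monotone functions and maps. \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.}, 107:5--33, 2013.

\bibitem{BPR99} S.~Basu, R.~Pollack, and M.-F.~Roy. Computing roadmaps of semi-algebraic sets on a variety. \emph{J. Amer. Math. Soc.}, 13:55--82, 2000.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BR} S.~Basu and M.-F.~Roy. Divide and conquer roadmap for algebraic sets. \emph{Discrete Comput. Geom.}, 52:278--343, 2014.

\bibitem{BRSS} S.~Basu, M.-F.~Roy, M.~Safey El Din, and \'E.~Schost. A baby step--giant step roadmap algorithm for general algebraic sets. \emph{Found. Comput. Math.}, 14:1117--1172, 2014.

\bibitem{BC} K.~Bezdek and R.~Connelly. Pushing disks apart: the Kneser--Poulsen conjecture in the plane. \emph{J. Reine Angew. Math.}, 553:221--236, 2002.

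\bibitem{Canny} J.~Canny. \emph{The Complexity of Robot Motion Planning}. MIT Press, 1988.

\bibitem{CR} J.~Canny and J.~Reif. New lower bound techniques for robot motion planning problems. In \emph{Proc. 28th FOCS}, pages 49--60, 1987.

\bibitem{DK} D.~D'Acunto and K.~Kurdyka. Bounds for gradient trajectories and geodesic diameter of real algebraic sets. \emph{Bull. London Math. Soc.}, 38:951--965, 2006.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{Hardt} R.~Hardt. Some analytic bounds for subanalytic sets. In \emph{Differential Geometric Control Theory}. Birkh\"auser, 1983.

\bibitem{HC} \emph{The Hardt conjecture in the plane and the general case of dimension one with a two-dimensional counterexample in higher dimensions}. Preprint, arXiv:2612.43922.

\bibitem{Kh} A.~G.~Khovanskii. \emph{Fewnomials}. American Mathematical Society, 1991.

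\bibitem{Klee} V.~Klee. Some characterizations of convex polyhedra. \emph{Acta Math.}, 102:79--107, 1959.

\bibitem{KCG} P.~Koiran, M.~Cosnard, and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.}, 132:113--128, 1994.

\bibitem{KKSTT} S.~N.~Krishna, A.~Kumar, F.~Somenzi, B.~Touri, and A.~Trivedi. The reach-avoid problem for constant-rate multi-mode systems. arXiv:1707.04151, 2017.

\bibitem{KO} K.~Kurdyka and P.~Orro. Distance g\'eod\'esique sur un sous-analytique. \emph{Rev. Mat. Univ. Complut. Madrid}, 10:173--182, 1997.

\bibitem{Milnor} J.~Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{RS} J.~Reif and M.~Sharir. Motion planning in the presence of moving obstacles. \emph{J. ACM}, 41:764--790, 1994.

\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, I. \emph{J. Symbolic Comput.}, 13:255--299, 1992.

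\bibitem{SaS} M.~Safey El Din and \'E.~Schost. A nearly optimal algorithm for deciding connectivity queries in smooth and bounded real algebraic sets. \emph{J. ACM}, 63(6), 2017.

\bibitem{SS} J.~T.~Schwartz and M.~Sharir. On the piano movers' problem, II. \emph{Adv. in Appl. Math.}, 4:298--351, 1983.

\bibitem{SM} K.~Sutner and W.~Maass. Motion planning among time dependent obstacles. \emph{Acta Inform.}, 26:93--122, 1988.

\end{thebibliography}

\end{document}
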